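# A Globally Attracting Freeze with Matter from Inertial Holographic Dark Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holographic dark energy can bring the cosmic expansion to rest at a finite scale factor. The known examples, however, either neglect matter or use a discontinuous cutoff. We show that smooth cutoffs containing $\ddot H$ produce a freeze with conserved dust and radiation, provided space is closed. For the polynomial cutoff of the oscillatory freeze we find the exact linear stability condition and prove that the vacuum solutions persist for one overall sign of the coefficients. We then construct an apparent-horizon cutoff with damping $\beta$ and inertia $\gamma$. In its simplest form, every Friedmann solution freezes, for every mixture of dust and radiation, if and only if $\gamma\le\beta$. Members of the same family reproduce closed $\Lambda$CDM exactly from the big bang until after the present epoch and keep a positive dark energy density at all times. They end in either a monotonic or an oscillatory freeze. All results concern homogeneous and isotropic solutions.

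## I. Introduction

The observed acceleration of the Universe [1] does not determine its future, since models with the same past can end very differently. Holographic dark energy (HDE) illustrates this well. In reduced Planck units its density is tied to an infrared length $L$ by [2]

$$\rho_{\rm HDE}=3c^2L^{-2}.\tag{1}$$

Granda and Oliveros built $L$ from $H$ and $\dot H$ [3], and the Nojiri–Odintsov framework allows arbitrary derivatives [4]. A term in $\ddot H$ was studied by Chen and Jing [5], and higher-derivative cutoffs remain under investigation [6].

Asymptotically static futures were obtained with scalar fields in Ref. [7]. Blitz, Scherrer and Trivedi found them in HDE and named them the long freeze [8]. Singh added an inertial $\ddot H$ term and obtained the oscillatory freeze, a locally attracting spiral in a flat universe without matter [9].

Matter is the main obstacle to these scenarios. A universe that stops expanding cannot dilute it, and in flat space any amount of it destroys the freeze of a continuous cutoff [8,10]. The exception found in those papers contains $H/\dot H$. It is discontinuous at the final state, and its final density is negative.

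Here we overcome this obstacle with positive spatial curvature, which may be arbitrarily small today. Closed static universes have been stabilized before. Barceló considered relaxation towards the Einstein universe through energy exchange between vacuum and matter [11], and Carneiro and Tavakol obtained a neutrally stable centre [12]. Our models have no energy exchange, and we prove convergence from arbitrary initial data. The Lyapunov functions are of the type developed for third-order equations by Barbashin and Ezeilo [13].

Section II adds matter and curvature to the polynomial cutoff. Section III introduces the new cutoff and proves the main result. Section IV describes the approach to the final state, Sec. V constructs an exact $\Lambda$CDM past, and Sec. VI treats energy conditions and entropy. Section VII concludes.

## II. The Oscillatory Freeze with Matter

The Friedmann equation is

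$$3\left(H^2+\frac{k}{a^2}\right)=\rho+\rho_{\rm HDE},\qquad \rho=\rho_m+\rho_r>0,\tag{2}$$

with nonnegative $\rho_m\propto a^{-3}$ and $\rho_r\propto a^{-4}$. We write $N=\ln a$ and $w=\rho_r/3\rho\in[0,1/3]$. The HDE pressure is defined by the second Friedmann equation, so HDE is separately conserved.

A solution *freezes* if it exists for all future time, $a\to a_f\in(0,\infty)$, and $H,\dot H,\ddot H\to0$. Such a solution has bounded curvature at late times and is future geodesically complete. By Eq. (2), a freeze with nonnegative final $\rho_{\rm HDE}$ requires $k=+1$, whatever the cutoff.

We use two standard facts. The first is LaSalle's principle [14]. A bounded solution has a compact, connected, invariant limit set, and any continuous function that is eventually nonincreasing along the solution is constant on that set.

For the second, call a cubic with positive coefficients *real-dominated* if one of its roots of largest real part is real. All its roots then have negative real part, and its retarded Green function $K$ is nonnegative. For three real roots, $K$ is a convolution of exponentials. For roots $-\sigma$ and $-\kappa\pm i\varpi$ with $\sigma\le\kappa$,

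$$K(t)\propto e^{-\sigma t}\int_0^t e^{-(\kappa-\sigma)u}\sin(\varpi u)\,du\ \ge0,\tag{3}$$

because successive lobes of the integrand do not grow.

### Static state and linear stability

Write the polynomial density as

$$\rho_{\rm HDE}=3\left(H^2-b_0H^2-b_1H-b_2\dot H-b_3\ddot H\right),\qquad b_3\ne0.\tag{4}$$

Equation (2) becomes

$$b_3\ddot H+b_2\dot H+b_1H+b_0H^2=\mathcal F(N)\equiv\frac\rho3-\frac{k}{a^2}.\tag{5}$$

The phase-space system of Ref. [9] is the case $\mathcal F=0$ with $b_1,b_2,b_3<0$. (The cutoff printed there has $H^2/H_\star$ in place of the linear term, which gives no linear restoring force. We follow the system actually analysed.) Reversing the signs of all four $b_i$ leaves the vacuum equation unchanged, but it changes the response to matter.

A freeze requires $\mathcal F=0$. Hence $k=+1$, which we assume from now on, and $a_f^2\rho(a_f)=3$. This fixes $a_f$ uniquely. The characteristic polynomial at the static state is

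$$b_3r^3+b_2r^2+b_1r+\nu,\qquad \nu=\frac{1+3w_f}{a_f^2}>0.\tag{6}$$

For $b_3<0$ it has a positive root. By the Routh–Hurwitz criterion, all roots have negative real part exactly when

$$b_1,b_2,b_3>0,\qquad b_1b_2>b_3\nu.\tag{7}$$

We take $b_1,b_2,b_3>0$ in the next two subsections. Equation (5) gives

$$
\begin{aligned}
W&=-b_2\!\int\!\mathcal F\,dN-b_3\mathcal FH+b_3\left(\tfrac12b_1H^2+\tfrac13b_0H^3\right)+\tfrac12\left(b_3\dot H+b_2H\right)^2,\\
\dot W&=-\left[b_2(b_1+b_0H)+b_3\mathcal F_N\right]H^2.
\end{aligned}\tag{8}
$$

A bounded solution therefore freezes if the bracket is eventually bounded below by a positive constant.

### Persistence of the vacuum solutions

Near the origin of the $(H,\dot H)$ plane, let $\psi=\int_0^\infty H\,dt$ be the remaining number of e-folds under the flat vacuum flow. The origin is a hyperbolic sink, so $\psi$ is $C^1$, with linear part $(b_2H+b_3\dot H)/b_1$. Choose a small elliptical neighbourhood $\mathcal B$, with the vacuum flow strictly inward on its boundary, in which

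$$|\psi|\le\tfrac12,\qquad \partial\psi/\partial\dot H>0,\qquad b_1+b_0H\ge b_1/2.$$

Take any data $(H_0,\dot H_0)$ whose vacuum solution freezes. That solution is inside $\mathcal B$ at some time $t_1$, and obeys $|N-N_0|<C$ until then for some constant $C$. Now add matter and curvature with

$$3/a_0^2\le\rho(a_0)\le\varepsilon.\tag{9}$$

Then $N_0\le N_f$, and $\mathcal F$ and $\mathcal F_N$ are uniformly $O(\varepsilon)$ on $N\ge N_0-C-2$. For small $\varepsilon$ the new solution is also inside $\mathcal B$ at $t_1$, with $|N-N_0|<C$. It stays in $\mathcal B$ as long as $N\ge N_0-C-2$. There

$$\frac{d}{dt}(N+\psi)=\frac{\mathcal F}{b_3}\frac{\partial\psi}{\partial\dot H},$$

which has the sign of $N_f-N$. Thus $N+\psi$ increases below $N_f-\frac12$ and decreases above $N_f+\frac12$. It follows that $N$ is bounded above and never falls below $N_0-C-1$. The solution remains in $\mathcal B$, the bracket in Eq. (8) is at least $b_1b_2/2-O(\varepsilon)$, and the solution freezes.

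### Arbitrary initial data

Suppose that $b_0=0$ and that the cubic (6) is real-dominated. The latter holds for all sufficiently large $a_f$, since one real root then lies near zero. With $x=N-N_f$,

$$\mathcal F=A(e^{-3x}-e^{-2x})+B(e^{-4x}-e^{-2x}),\qquad A,B\ge0,\quad \nu=A+2B.$$

Differentiation gives $-\mathcal F_N\le\nu$ for $x\ge0$ and $-\mathcal F_N\ge\nu$ for $x\le0$. Hence

$$b_3\dddot x+b_2\ddot x+b_1\dot x+\nu x=\mathcal F+\nu x\ge0.$$

Since $K\ge0$, $x$ is bounded below by a decaying solution of the homogeneous equation. So $\mathcal F$ is bounded, Eq. (5) bounds $H$ and $\dot H$, and the solution exists for all future time with $\liminf x\ge0$.

The quantity $b_1x+b_2H+b_3\dot H$ has derivative $\mathcal F$, which is negative for $x>0$. Therefore $x$ is also bounded above. Finally, $\limsup(-\mathcal F_N)\le\nu<b_1b_2/b_3$, so Eq. (8) applies. We have shown the following.

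**Result 1.** *With matter, the cutoff (4) has a static state only for $k=+1$. That state is unstable for the signs of Ref. [9], and is linearly asymptotically stable exactly under Eq. (7). For $b_1,b_2,b_3>0$, each freezing vacuum solution still freezes after the addition (9) with small enough $\varepsilon$. If moreover $b_0=0$ and the cubic (6) is real-dominated, every solution freezes.*

## III. A Globally Attracting Freeze

The polynomial model has two drawbacks. Its density $3(H^2-\mathcal F)$ is negative at any turning point with $a<a_f$. Also, the term $b_3\ddot H$ would dominate $H^2$ early in a standard radiation era. We address both by measuring time in units of the apparent-horizon radius. Define

$$r_A=(H^2+a^{-2})^{-1/2},\qquad q=-r_A^2(\dot H+H^2).$$

When curvature is negligible, $q$ is the usual deceleration parameter. Our cutoff is

$$c^2L^{-2}=r_A^{-2}-G(\ell^{-2}),\qquad \ell=\frac{2r_A}{1+Hr_A}\exp\left(\beta q+\gamma r_A\dot q\right),\tag{10}$$

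with dimensionless $\beta,\gamma>0$. During expansion, the prefactor of $\ell$ is the harmonic mean of $r_A$ and $1/H$. The exponential supplies the dissipative and inertial corrections.

We call $G$ *admissible* if it is smooth on $(0,\infty)$, the ratio $\chi=G(y)/y$ lies between two positive constants, and $n=d\ln G/d\ln y$ has a positive lower bound. The simplest choice is constant $\chi$:

$$\rho_{\rm HDE}=\frac{3}{r_A^2}\left[1-\frac\chi4(1+Hr_A)^2e^{-2\beta q-2\gamma r_A\dot q}\right].\tag{11}$$

Since $|Hr_A|<1$, the density is a smooth function of $(a,H,\dot H,\ddot H)$ for all $a>0$, and Eq. (11) is analytic. No matter variable enters it. We allow either sign of $\rho_{\rm HDE}$ in the initial data and return to positivity in Secs. V and VI.

### Reduction of the dynamics

Set $\dot a=\sinh\zeta$, and let a prime denote $d/ds=r_A\,d/dt$. Then

$$r_A=\frac{a}{\cosh\zeta},\qquad v\equiv Hr_A=\tanh\zeta,\qquad q=-\zeta',\qquad \ell=2a\,e^{-\zeta-\beta\zeta'-\gamma\zeta''}.$$

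The Friedmann equation reads $G(\ell^{-2})=\rho/3$. It is exactly equivalent to

$$\gamma\zeta''+\beta\zeta'+\zeta=F(N),\qquad N'=\tanh\zeta,\tag{12}$$

where

$$F=\tfrac12\ln\left[4a^2G^{-1}(\rho/3)\right]=\tfrac12\ln\frac{4a^2\rho}{3\chi},\qquad Q\equiv-\frac{dF}{dN}=\frac{3(1+w)}{2n}-1.\tag{13}$$

Admissibility gives $F\to\mp\infty$ as $N\to\pm\infty$. It also gives $Q>-1$ and $0<\bar Q\equiv\sup Q<\infty$. The function $F$ need not be monotonic, which leaves room for an accelerating era.

The system (12) is globally Lipschitz, so its solutions exist for all $s$. The lag $\epsilon=\zeta-F(N)$ obeys

$$\epsilon'=-q+Qv,\qquad \gamma q'=\epsilon-\beta q.\tag{14}$$

This is a damped linear oscillator with bounded forcing $Qv$. Hence $\epsilon$ and $q$ are bounded to the future. Now $N'$ has the sign of $F+\epsilon$, which is negative for large positive $N$ and positive for large negative $N$. So $N$ is bounded, and therefore so is $\zeta$. In particular $dt/ds=r_A$ lies between positive constants, and $t\to\infty$.

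### Global convergence

Consider

$$V_1=-\!\int\!F\,dN+\gamma v\zeta'+\beta\ln\cosh\zeta,\qquad V_2=\tfrac12\gamma\zeta'^2+\tfrac12\zeta^2-\zeta F.$$

Using Eq. (12), $v'=(1-v^2)\zeta'$ and $F'=-Qv$, we obtain

$$V_1'=\gamma(1-v^2)\zeta'^2-\zeta v,\qquad V_2'=-\beta\zeta'^2+Q\zeta v.$$

The combination $V=\beta V_1+\gamma V_2$ therefore satisfies

$$V'=-\beta\gamma\,(v\zeta')^2-(\beta-\gamma Q)\,\zeta\tanh\zeta.\tag{15}$$

If $\gamma\bar Q\le\beta$, both terms are nonpositive on the whole phase space.

On the limit set of any solution we then have $v\zeta'=(\ln\cosh\zeta)'=0$. Along each orbit in that set, $\zeta$ and $N'$ are constant. Boundedness forces $\zeta=0$, and Eq. (12) gives $F(N)=0$. The limit set thus consists of static states.

Being connected, it is either a point or an interval on which $F$ vanishes. In the second case the solution would come arbitrarily close to the midpoint. From there $\zeta$ would obey the free damped equation, and the total remaining change of $N$ would be arbitrarily small, which is a contradiction. So the solution converges to a single static state. It freezes, because $H$, $\dot H$ and $\ddot H$ are smooth functions of $(N,\zeta,\zeta')$ that vanish at static states.

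### Sharpness of the threshold

At a static state with $Q=Q_f$ the characteristic polynomial is $P_{Q_f}$, where

$$P_Q(r)=\gamma r^3+\beta r^2+r+Q.\tag{16}$$

If $\gamma Q_f>\beta$, it has one negative root and two roots with positive real part. Only two nonstatic orbits then converge to the state. For constant $\chi$ the static state is unique and $Q=(1+3w)/2$. This equals $1/2$ for dust and $1$ for radiation, and lies between these values for mixtures. Combining these facts with Eq. (15) gives our main result.

**Result 2.** *For admissible $G$ and any $\beta,\gamma>0$, no solution of the model (10) has a future singularity. If $\gamma\bar Q\le\beta$, every solution freezes, whether initially expanding or contracting. For the density (11), all solutions freeze for all mixtures of dust and radiation if and only if*

$$\gamma\le\beta.\tag{17}$$

*For pure dust the corresponding necessary and sufficient condition is $\gamma\le2\beta$.*

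Condition (17) is also sufficient for every admissible $G$ with nondecreasing $\chi(y)$, since then $n\ge1$ and $\bar Q\le1$.

## IV. Ring-Down and Fate of the Universe

A *big-bang solution* is one for which $N\to-\infty$ as $s\to-\infty$, with $\epsilon$ and $q$ bounded. Such solutions exist for every admissible $G$. To see this, start at $N=-j$ with $\epsilon=q=0$. Equation (14) bounds $\epsilon$ and $q$ uniformly in $j$, so $\zeta\ge1$ below some fixed $N_*$. As $j\to\infty$, a subsequence of the data at $N=N_*$ converges, and the limiting data define a big-bang solution.

### Monotonic and oscillatory endings

Differentiating Eq. (12) gives

$$P_{\bar Q}(d/ds)\,\zeta=\bar Q\zeta-Q\tanh\zeta.$$

The right side is positive whenever $\zeta>0$. On a big-bang solution, $\zeta$ is positive in the far past and grows at most linearly there, while $\zeta'$ and $\zeta''$ are bounded. If $P_{\bar Q}$ is real-dominated, the homogeneous terms vanish as the initial time tends to $-\infty$, and

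$$\zeta(s)=\int_0^\infty K(u)\left[\bar Q\zeta-Q\tanh\zeta\right](s-u)\,du.$$

At a first zero of $\zeta$ the integral would be strictly positive. Hence $\zeta$ never vanishes. Real dominance also implies $\gamma\bar Q<\beta$, so the solution freezes.

Suppose instead that $0<\gamma Q_f<\beta$ and that $P_{Q_f}$ is not real-dominated. Its slowest roots are then a pair $-\kappa\pm i\varpi$. A solution converging to this sink is asymptotic to a nonzero solution of the linearization in that pair of modes, unless it lies on the one-dimensional strong stable manifold [15]. Since $t=a_fs+\text{const}+o(1)$, this gives

$$H=e^{-\kappa t/a_f}\left[A\cos(\varpi t/a_f+\phi)+o(1)\right],\qquad A\ne0.\tag{18}$$

For $\beta^2\le3\gamma$ the distinction is explicit. The cubic $P_Q$ is increasing, and its roots have mean $-\beta/3\gamma$. It is therefore real-dominated exactly when $P_Q(-\beta/3\gamma)\le0$, that is,

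$$Q\le Q_c=\frac{\beta}{3\gamma}-\frac{2\beta^3}{27\gamma^2}.\tag{19}$$

**Result 3.** *If $P_{\bar Q}$ is real-dominated, every big-bang solution has $H>0$ at all times and expands monotonically to a finite radius. If $0<\gamma Q_f<\beta$ and $P_{Q_f}$ is not real-dominated, all but two of the nonstatic orbits converging to that state ring down as in Eq. (18).*

In an empty flat universe, an underdamped spiral makes $H$ change sign infinitely often, so the monotonic growth stated in Ref. [9] cannot hold there. Matter and curvature supply a third, real mode. This makes monotonic growth possible in the underdamped range $\beta^2<4\gamma$.

### A uniform bound on the lag

On a big-bang solution, Eq. (14) gives

$$\epsilon(s)=\int_0^\infty T(u)\,(Qv)(s-u)\,du,$$

where $\gamma T''+\beta T'+T=0$, $T(0)=1$ and $T'(0)=0$. If $\beta^2\ge4\gamma$, then $T>0$ and $\int_0^\infty T\,du=\beta$.

Otherwise let $\lambda=\beta/2\gamma$ and $\omega=(\gamma^{-1}-\lambda^2)^{1/2}$. The positive zeros of $T$ satisfy $u_j\ge(j+\frac12)\pi/\omega$ for $j\geq0$, and $|T'(u_j)|=\gamma^{-1/2}e^{-\lambda u_j}$. Integrating the equation for $T$ between consecutive zeros yields

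$$\int_0^\infty|T|\,du=\beta+2\gamma\sum_j|T'(u_j)|\le\beta+\frac{\sqrt\gamma}{\sinh(\pi\lambda/2\omega)}\le\beta+\frac{2}{\pi\lambda}.$$

In both cases,

$$|\epsilon|\le\left(\beta+\frac{4\gamma}{\pi\beta}\right)\sup|Q|.\tag{20}$$

## V. An Exact ΛCDM Expansion History

We now show that the freeze can follow a standard past. Take a closed $\Lambda$CDM solution, $3r_A^{-2}=\rho_m+\rho_r+\Lambda$, and a scale factor $a_1$ such that

$$a_1^2\rho_m(a_1)\ge8,\qquad \rho(a_1)\le\Lambda/24.\tag{21}$$

The first inequality ensures that this solution expands throughout $a\le a_1$. Choose the parameters in the range

$$0<\gamma\le\beta,\qquad \beta+4\gamma\le\tfrac18.\tag{22}$$

For $N\le N_1=\ln a_1$, define $F$ by evaluating the left side of the first equation in (12) on the $\Lambda$CDM solution. We must show that this $F$ comes from an admissible $G$ with $\bar Q\le1$.

### Construction of the cutoff

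Let $x_m,x_r,x_\Lambda$ be the fractions of the total density. Then $q=\frac12x_m+x_r-x_\Lambda$ is the mean of the values $\eta_i=(\frac12,1,-1)$ with weights $x_i$. Let $\mu_2$ and $\mu_3$ be the corresponding central moments. From $dx_i/dN=-2(\eta_i-q)x_i$ and $|\eta_i|\le1$,

$$\frac{dq}{dN}=-2\mu_2,\qquad \frac{d\mu_2}{dN}=-2\mu_3,\qquad \mu_2\le E\equiv1-q^2,\qquad |\mu_3|\le2\mu_2.$$

Together with $d\zeta/dN=-q/v$, these relations give

$$
\begin{aligned}
F&=\zeta-\beta q+2\gamma v\mu_2,\\
Q&=\frac qv-2\beta\mu_2+2\gamma\mu_2\,q\,\frac{1-v^2}{v}+4\gamma v\mu_3.
\end{aligned}\tag{23}
$$

Next,

$$E=\left(\tfrac32x_m+2x_r\right)\left(\tfrac12x_m+2x_\Lambda\right)\ge\tfrac34x_m>0,\qquad 1-v^2=\frac{3x_m}{a^2\rho_m}\le\frac38x_m\le\frac E2.$$

Hence $v^2\ge\frac12$, and $2(1-v^2)/v+8v\le8$. Also $q^2/v^2\le(1-E)/(1-E/2)\le1-E/2$. Equations (22) and (23) now imply

$$|Q|\le\sqrt{1-E/2}+(2\beta+8\gamma)E<\left(1-\frac E4\right)+\frac E4=1.\tag{24}$$

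Define $\chi$ as a function of $N$ by Eq. (13). On any solution it satisfies the identity

$$\frac{\rho\,r_A^2}{3}=\chi\,e^{-2\epsilon}\left(\frac{1+v}{2}\right)^2.\tag{25}$$

On the $\Lambda$CDM segment $\epsilon=\beta q-2\gamma v\mu_2$ is bounded, so $\chi$ lies between positive constants there. At $N_1$ the left side of Eq. (25) is at most $1/25$. Thus $q<0$ and $\epsilon<0$ at that point, and

$$\chi(N_1)\le\frac{4}{25\,(1+2^{-1/2})^2}<\frac1{18}.$$

The strict inequality (24) persists slightly beyond $N_1$. Over a short interval there, join $Q$ to $(1+3w)/2$ by a smooth convex combination, and keep the latter value afterwards. Since $d\ln\chi/dN=2Q-1-3w$, the function $\chi$ becomes a constant $\chi_f$. If the interval is short enough, $\chi<1/17$ for all $N\ge N_1$.

We now have $-1<Q\le1$ everywhere. The variable $y=e^{2F}/4a^2$ satisfies $d\ln y/dN=-2(1+Q)<0$ and covers $(0,\infty)$. So $G(y)=\rho/3$ defines a smooth function with $n\ge3/4$, and this function is admissible. By Result 2, every solution of the resulting model freezes.

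The final radius is unique. For $N\le N_1$ we have $F\ge\zeta-\beta>0$. At $N_1$, Eqs. (13) and (21) give $F>\frac12\ln(32\cdot17/3)>2$, so $F$ stays positive on the short joining interval. Beyond that interval $F$ is strictly decreasing.

### Positivity of the density

The solution that starts as $\Lambda$CDM is a big-bang solution. By Eqs. (20) and (22) it obeys $|\epsilon|\le\frac18+\frac4\pi<1.4$ at all times. Thus $\zeta=F+\epsilon>0$ whenever $N=N_1$, and the solution never returns below $a_1$. For $a\ge a_1$, Eq. (25) gives

$$\frac{\rho\,r_A^2}{3}<\frac{e^{2.8}}{17}<1.$$

Therefore $\rho_{\rm HDE}=3r_A^{-2}-\rho$ is positive there. For $a\le a_1$ it equals $\Lambda$.

**Result 4.** *Under Eqs. (21) and (22), there is an admissible $G$ for which every solution with the given matter content freezes at the same radius. One solution coincides with closed $\Lambda$CDM for $0<a\le a_1$ and has $\rho_{\rm HDE}>0$ at all times.*

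### Examples

For present-day parameters $\Omega_{m0}=0.3$ and $\Omega_{r0}\le10^{-3}$, conditions (21) hold with $a_1=2.2\,a_0$ for every $-0.05\le\Omega_{k0}<0$. Smaller curvature allows a longer $\Lambda$CDM era. Chronometer, supernova and acoustic-scale distance predictions are then identical to those of the chosen closed $\Lambda$CDM model. Neglecting radiation, the final size is

$$\frac{a_f}{a_0}=\frac{4\,\Omega_{m0}}{\chi_f\,|\Omega_{k0}|}.$$

Both endings occur, since $\frac12\le Q_f<1$ and $\bar Q\le1$. For $\beta=\gamma=0.02$, Eq. (19) gives $Q_c<1/3$, and the generic approach is the ring-down (18). For the underdamped choice $(\beta,\gamma)=(0.1,0.005)$, it gives $Q_c=100/27$, and the $\Lambda$CDM solution expands monotonically to $a_f$.

## VI. Energy Conditions and Horizon Thermodynamics

The total density and pressure are $3/r_A^2$ and $(2q-1)/r_A^2$. For any freezing solution of the model (10), with final value $\chi_f$, the condition $F=0$ gives

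$$\rho_{\rm HDE}\to\frac{3-\frac34\chi_f}{a_f^2},\qquad p_{\rm HDE}\to-\frac{1+\frac34w_f\chi_f}{a_f^2}.\tag{26}$$

The limit of $\rho_{\rm HDE}-|p_{\rm HDE}|$ is at least $(2-\chi_f)/a_f^2$. For $\chi_f<2$, the dark energy therefore satisfies the dominant energy condition at late times, whatever the initial data.

Positivity at all times on all solutions is impossible in any model for which every solution freezes. If $\rho_{\rm HDE}\ge0$, Eq. (2) prevents a contracting universe with $a^2\rho>3$ from ever stopping.

The apparent-horizon entropy [16] is $S=8\pi^2r_A^2$. It obeys $\dot S=2H(1+q)S$ and tends to the finite value $8\pi^2a_f^2$, whereas it diverges in a flat freeze.

It can also increase throughout the history. Take the solution of Result 4 with $\beta^2\ge4\gamma$, for example $(\beta,\gamma)=(0.1,0.002)$. The bounded function $h=1+q$ satisfies

$$\gamma h''+\beta h'+h=1+Qv>0.$$

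This operator has a positive Green function, so $h>0$. Moreover, $P_{\bar Q}(-2)<0<P_{\bar Q}(0)$, while the roots of $P_{\bar Q}$ sum to $-\beta/\gamma\le-32$. The cubic is therefore real-dominated, and $H>0$ by Result 3. The total null energy condition holds, and $S$ increases strictly, from the big bang to the freeze.

## VII. Conclusions

The obstruction found in Refs. [8,10] depends on spatial flatness. In a closed universe, the polynomial model of the oscillatory freeze survives the addition of matter once its overall sign is reversed, a change that the vacuum equation does not detect.

The apparent-horizon cutoff (10) replaces local stability in an empty universe by convergence of all solutions with dust and radiation. In its simplest form the threshold is exactly $\gamma\le\beta$. The same family contains histories that coincide with $\Lambda$CDM until after today, have positive dark energy throughout, and end at a finite radius.

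**Outlook and future work.** Three questions remain open.

*(i) Inhomogeneous perturbations.* Like the cutoffs of Refs. [8–10], ours are defined only on Friedmann backgrounds, and we make no claim of stability against inhomogeneities. Dust in a static universe is expected to cluster. Even in general relativity, the stability of the inhomogeneous modes depends on the sound speed [17].

*(ii) Origin of the cutoff.* Equation (10) is a phenomenological choice. We have not derived it from an action or a horizon entropy.

*(iii) Observational distinction.* The function $G$ of Sec. V is reconstructed from $\Lambda$CDM. This shows that background data consistent with such a closed model cannot exclude a freeze, but it gives no evidence for one. Simple prescribed forms of $G$ would give testable departures.
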